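\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assum}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vE}{{\bf E}}
\newcommand{\vH}{{\bf H}}
\newcommand{\vU}{{\bf U}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The Absence of Non-Scattering Plane Waves for Maxwell's Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we ask whether a homogeneous penetrable body can be invisible to an electromagnetic plane wave. For constant, anisotropic and possibly absorbing permittivity and permeability, we prove that a bounded body without cavities scatters every plane wave at every frequency, transmission eigenvalues included, unless the wave already solves the equations of the material. We assume no smoothness or convexity of the body and no sign of the contrast. We first show that if a real elliptic polynomial divides the Fourier transform of the characteristic function of such a body, then its modulus has a nondegenerate local maximum at the origin. Then we exclude, by a positivity argument, the maxima that occur for biaxial crystals. The result fails for non-reciprocal materials. The method also applies to the Helmholtz equation in any dimension $d\ge 2$, where it shows that one far field pattern determines the constant refractive index of a body of known shape.
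\end{abstract}

\section{Introduction}
Transmission eigenvalues are the wave numbers at which a penetrable body may fail to scatter. We consider electromagnetic waves in a vacuum containing a body $D$ of relative permittivity $N$ and relative permeability $M$. Let $\chi$ be the characteristic function of $D$, and set $N_D=I+\chi(N-I)$ and $M_D=I+\chi(M-I)$. At the wave number $k>0$ the total field satisfies
\begin{eqnarray}
&\curl\vE-ikM_D\vH=0,\quad \curl\vH+ikN_D\vE=0\quad&\mbox{in }\R^3,\label{mx}\\
&\vE=\vE^i+\vE^s,\quad \vH=\vH^i+\vH^s&\mbox{in }\R^3,\label{split}\\
&\lim\limits_{r\to\infty}r\,(\vH^s\times\hat x-\vE^s)=0,&\label{sm}
\end{eqnarray}
where the incident field $(\vE^i,\vH^i)$ solves Maxwell's equations in vacuum, $r=|x|$, and the limit is uniform in $\hat x=x/r$. Suppose that the scattered field vanishes outside $D$ and that $\partial D$ is Lipschitz with normal $\nu$. Then $\vE|_D$ and $\vE_0=\vE^i|_D$ solve the transmission eigenvalue problem
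\begin{eqnarray}
&\curl M^{-1}\curl\vE-k^2N\vE=0,\quad \curl\curl\vE_0-k^2\vE_0=0\quad&\mbox{in }D,\label{te1}\\
&\nu\times\vE=\nu\times\vE_0,\quad \nu\times M^{-1}\curl\vE=\nu\times\curl\vE_0\quad&\mbox{on }\partial D.\label{te2}
\end{eqnarray}

Much is known about the spectrum of (\ref{te1})--(\ref{te2}). If $M=I$ and the contrast $N-I$ is real and of one sign, there is an infinite discrete set of real eigenvalues \cite{CGH}. Cakoni, Haddar and Meng \cite{CHM} obtained discreteness for contrasts that change sign inside $D$, and further spectral results followed in \cite{HM} and \cite{CN}. These results do not say whether the body ever becomes invisible. For that, an eigenfunction $\vE_0$ must be one of the incident fields that are actually used, and the most important of these are plane waves. A plane wave passes without reflection through an infinite slab of resonant thickness. The question is whether a bounded homogeneous body can be shaped and tuned so that a plane wave leaves no trace outside it.

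Two kinds of partial answers are available. The first concerns singular boundaries. Corners scatter under suitable conditions, see \cite{BPS} for the Helmholtz equation and \cite{LX}, \cite{BLX} for Maxwell's equations. Free boundary methods show more generally that non-scattering forces regularity of $\partial D$ \cite{CV}, \cite{SS}, \cite{CVX}. These arguments are local and do not apply to analytic boundaries.

The second kind concerns the Helmholtz equation in the plane with a constant index. Vogelius and Xiao \cite{VX} proved that a smooth strictly convex domain fails to scatter a plane wave of given direction for at most finitely many wave numbers. Hovsepyan and Vogelius \cite{HV} formulated the question as a variant of the Pompeiu problem, and found conditions on the wave vector and the index under which a planar domain scatters. Related recent work is in \cite{Hov}, \cite{X} and in the survey \cite{CV2}. We know of no earlier result in three dimensions that covers all shapes and all frequencies, even for an isotropic material. In this paper we answer the question for every anisotropic material.

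{\bf Formulation of the Problem}: Our only assumption on the shape is the following. We state it in $\R^d$ for later use; for Maxwell's equations $d=3$.

\begin{assum}\label{aD}
$D\subset\R^d$, $d\ge2$, is a nonempty bounded open set, $\partial D$ has Lebesgue measure zero, and $\R^d\setminus\overline D$ is connected.
\end{assum}

\begin{assum}\label{aN}
$N$ and $M$ are constant complex symmetric $3\times3$ matrices with positive definite real parts and positive semidefinite imaginary parts.
\end{assum}

Solutions of (\ref{mx}) are understood in $\vH_{loc}(\curl,\R^3)$, and the dot product is bilinear. By a plane wave we mean a field
\begin{equation}\label{pw}
\vE^i=p\,e^{i\eta\cdot x},\qquad \vH^i=q\,e^{i\eta\cdot x},\qquad q=k^{-1}\eta\times p,
\end{equation}
where $\eta,p\in\C^3$, $\eta\cdot\eta=k^2$, $\eta\cdot p=0$ and $p\ne0$. The wave is propagating if $\eta$ is real and evanescent otherwise.

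\begin{definition}
An incident field is called non-scattering if (\ref{mx})--(\ref{sm}) has a solution for which the far field pattern of $\vE^s$ vanishes identically.
\end{definition}

By Rellich's lemma and analyticity \cite{CK}, this is the same as $\vE^s=\vH^s=0$ in $\R^3\setminus\overline D$. Our main result, Theorem \ref{main}, states that under the two assumptions above
\[
\mbox{\em the plane wave (\ref{pw}) is non-scattering if and only if }\ Np=p\ \mbox{\em and }\ Mq=q.
\]
When $Np=p$ and $Mq=q$, the wave does not interact with the material at all. In particular, a non-magnetic body for which $1$ is not an eigenvalue of $N$ scatters every plane wave at every frequency.

The proof starts from the observation that non-scattering forces the Fourier transform of $\chi$ to vanish on a translate of a component of the dispersion surface of the material. The passage between such zero sets and overdetermined equations is classical for the Pompeiu problem \cite{BST}, \cite{Wil}, \cite{Ber}, where the surface is a sphere centered at the origin. For planar scattering it appears in \cite{VX}, \cite{HV}. We then use multipliers, in the spirit of Rellich \cite{Rel} and Pohozaev \cite{Poh}, but of the same order as the equation. For an isotropic material the decisive multiplier is the product of a translation that annihilates the plane wave and a rotation that does not commute with it.

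Section \ref{s2} develops these identities for an arbitrary real elliptic polynomial. Section \ref{s3} applies them to Fresnel's quartic. Section \ref{s4} contains the main theorem and examples that show its limits, and Section \ref{s5} treats the scalar problem.

\section{Integral Identities for the Fourier Transform of a Characteristic Function}\label{s2}
We write $\hat g(\xi)=\int_{\R^d}g(x)e^{-ix\cdot\xi}dx$. For $\eta\in\C^d$ let
\begin{equation}\label{phi}
\phi(\xi):=\hat\chi(\xi-\eta)=\int_De^{i\eta\cdot x}e^{-ix\cdot\xi}\,dx,\qquad \xi\in\C^d .
\end{equation}
We say that a polynomial $P$ {\em divides} $\phi$ if $\phi/P$ extends to an entire function. A polynomial is elliptic if its principal part has no zeros in $\R^d\setminus\{0\}$. We use two standard results.
\begin{itemize}
\item If $g$ is a distribution with compact support and $P$ divides $\hat g$, then $P(-i\nabla)V=g$ has a solution $V$ with compact support \cite[Theorem 7.3.2]{Hor}.
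\item If $P$ is elliptic, solutions of $P(-i\nabla)V=0$ in an open set are real analytic there \cite[Theorem 8.6.1]{Hor}.
\end{itemize}

Throughout this section $D$ satisfies Assumption \ref{aD}, $P$ is an elliptic polynomial of degree $m\ge1$ with real coefficients that divides $\phi$, and $\psi:=\phi/P$.

\begin{lemma}\label{lV}
The function $\psi$ is the Fourier transform of some $V\in H^m(\R^d)$ that vanishes outside $\overline D$. For every polynomial $R$ and every polynomial vector field $Y$, both of degree at most $m$,
\begin{equation}\label{basic}
\frac1{(2\pi)^d}\int_{\R^d}\big(R\psi+Y\cdot\nabla\psi\big)\,P\,\overline\psi\,d\xi=\big(R\psi+Y\cdot\nabla\psi\big)(\overline\eta).
\end{equation}
\end{lemma}
\begin{proof}
Let $V$ be the compactly supported solution of $P(-i\nabla)V=\chi e^{i\eta\cdot x}$, so that $\hat V=\psi$. Since $\phi\in L^2(\R^d)$ and $P$ is elliptic, $V\in H^m(\R^d)$. In the connected set $\R^d\setminus\overline D$ the function $V$ is real analytic, and it vanishes for large $|x|$. Hence it vanishes in all of that set.

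Now put
\[
g:=R(-i\nabla)V+\sum_{j=1}^dY_j(-i\nabla)(-ix_jV),\qquad\mbox{so that}\qquad \hat g=R\psi+Y\cdot\nabla\psi .
\]
Then $g\in L^2(\R^d)$ and $g=0$ outside $\overline D$. As $\partial D$ has measure zero, $\chi g=g$ almost everywhere. Therefore
\[
\int_{\R^d}g\,\overline{P(-i\nabla)V}\,dx=\int_{\R^d}g\,e^{-i\overline\eta\cdot x}\,dx=\hat g(\overline\eta),
\]
and Plancherel's theorem gives (\ref{basic}).
\end{proof}

Next we turn (\ref{basic}) into formulas for the moments of the positive measure $|\psi|^2d\xi$.

\begin{lemma}\label{lmom}
The vector $\eta$ is real and $P(\eta)\ne0$. For polynomials $G$ of degree at most $2m$ define
\[
\langle G\rangle:=\frac{P(\eta)^2}{(2\pi)^d|D|}\int_{\R^d}G\,|\psi|^2\,d\xi .
\]
Then for all real $R$ and $Y$ of degree at most $m$,
\begin{eqnarray}
\langle RP\rangle&=&R(\eta)P(\eta),\label{m1}\\
\langle Y\cdot\nabla P\rangle&=&2\,Y(\eta)\cdot\nabla P(\eta)-P(\eta)\mdiv Y(\eta).\label{m2}
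\end{eqnarray}
\end{lemma}
\begin{proof}
Take $Y=0$ in (\ref{basic}). For real $R$ the left-hand side is real, and for $R=P$ it is positive. The choice $R=P$ shows that $\psi(\overline\eta)\ne0$. The choice $R=1$ shows that $\psi(\overline\eta)$ is real, and $R=\xi_j$ then shows that $\eta_j$ is real. Since $P(\eta)\psi(\eta)=\phi(\eta)=|D|$, we have $P(\eta)\neq0$, and (\ref{m1}) follows from (\ref{basic}).

Now take $R=0$. We have
\[
\nabla\psi(\eta)=\frac{\nabla\hat\chi(0)}{P(\eta)}-\frac{|D|\,\nabla P(\eta)}{P(\eta)^2},
\]
and $\nabla\hat\chi(0)=-i\int_Dx\,dx$ is purely imaginary. So the real part of (\ref{basic}) reads
\begin{equation}\label{realpart}
\frac1{2(2\pi)^d}\int_{\R^d}P\,Y\cdot\nabla|\psi|^2\,d\xi=-\frac{|D|}{P(\eta)^2}\,Y(\eta)\cdot\nabla P(\eta).
\end{equation}
Because $V$ and $x_jV$ belong to $H^m$, both $(1+|\xi|)^m\psi$ and $(1+|\xi|)^m\nabla\psi$ are square integrable. Hence the smooth field $PY|\psi|^2$ and its divergence are integrable, and the integral of the divergence is zero. Integrating by parts in (\ref{realpart}) we obtain
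\[
\langle Y\cdot\nabla P\rangle+\langle P\mdiv Y\rangle=2\,Y(\eta)\cdot\nabla P(\eta).
\]
Applying (\ref{m1}) with $R=\mdiv Y$ gives (\ref{m2}).
\end{proof}

\begin{theorem}\label{tF}
Let $D$ satisfy Assumption \ref{aD}, let $\eta\in\C^d$, and let $P$ be a nonconstant real elliptic polynomial that divides $\hat\chi(\cdot-\eta)$. Then $\eta$ is real and
\[
P(\eta)\ne0,\qquad \nabla P(\eta)=0,\qquad P(\eta)\,\nabla^2P(\eta)\ \mbox{is negative definite}.
\]
\end{theorem}
\begin{proof}
Only the last two assertions remain to be proved. Fix an index $l$. Since $d\ge2$ we can choose $j\ne l$ and set
\[
Y=(\xi_j-\eta_j)\,(\partial_lP\,e_j-\partial_jP\,e_l),
\]
where $e_1,\dots,e_d$ is the standard basis. This field has degree at most $m$, and it satisfies $Y\cdot\nabla P\equiv0$ and $\mdiv Y=\partial_lP$. Thus (\ref{m2}) gives $P(\eta)\,\partial_lP(\eta)=0$, and so $\nabla P(\eta)=0$.

For $\gamma\in\R^d\setminus\{0\}$ take $Y=(\gamma\cdot\nabla P)\gamma$. Then (\ref{m2}) becomes
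\[
\big\langle(\gamma\cdot\nabla P)^2\big\rangle=-P(\eta)\;\gamma\cdot\nabla^2P(\eta)\gamma .
\]
By ellipticity $\gamma\cdot\nabla P$ is not the zero polynomial, and $\psi$ is a nonzero entire function. So the left-hand side is positive.
\end{proof}

For $P=|\xi|^2-\kappa^2$ the theorem says that $\eta=0$. That case is the Pompeiu problem. It does occur, for instance for balls, and we make no claim about it.

\section{The case of the Fresnel polynomial}\label{s3}
From now on $d=3$, except in Section \ref{s5}. Let $0<a_1\le a_2\le a_3$ and write
\[
u:=\xi_1^2+\xi_2^2+\xi_3^2,\qquad v:=a_1\xi_1^2+a_2\xi_2^2+a_3\xi_3^2 .
\]
In this section $(i,j,l)$ always denotes a permutation of $(1,2,3)$. The Fresnel polynomial is
\begin{eqnarray}
f(\xi)&:=&\det\big(\mbox{diag}(a_1,a_2,a_3)+\xi\xi^T-uI\big)\nonumber\\
&=&uv-\sum_{i=1}^3a_i(a_j+a_l)\xi_i^2+a_1a_2a_3 .\label{fres}
\end{eqnarray}
It is real and elliptic, with principal part $uv$. Direct expansion gives
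\begin{eqnarray}
&f=(u-a_i)(v-a_ja_l)+(a_i-a_j)(a_i-a_l)\xi_i^2,&\label{f1}\\
&\partial_jf=2\xi_jf_j,\qquad\mbox{where}\quad f_j:=(v-a_ja_l)+a_j(u-a_i),&\label{f2}\\
&f_i-f_j=(a_i-a_j)(u-a_l).&\label{f3}
\end{eqnarray}
The polynomial $f_j$ does not change when $i$ and $l$ are exchanged. Our aim is to show that no irreducible factor of $f$ divides $\phi$ when $\eta\ne0$. Irreducibility is meant over $\C$.

\subsection{Isotropic and uniaxial media}
\begin{lemma}\label{luni}
If two of the $a_i$ coincide and $\eta\ne0$, then no irreducible factor of $f$ divides $\phi$.
\end{lemma}
\begin{proof}
If $a_i=a_j$, then $f=(u-a_i)(v-a_ja_l)$ by (\ref{f1}). Both factors are irreducible, because their principal parts are quadratic forms of rank three. They are real and elliptic, and their only critical point is the origin. The claim follows from Theorem \ref{tF}.
\end{proof}

\subsection{Biaxial media}
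Now let $a_1<a_2<a_3$. The following fact is classical, and we include its short proof.

\begin{lemma}\label{lirr}
The polynomial $f$ is irreducible.
\end{lemma}
\begin{proof}
The forms $u$ and $v$ are irreducible and not proportional. A nontrivial factorization can therefore be normalized to
\[
f=(u+\ell_1+c_1)(v+\ell_2+c_2)
\]
with linear forms $\ell_1,\ell_2$ and constants $c_1,c_2$. The cubic terms give $u\ell_2+v\ell_1=0$, so $\ell_1=\ell_2=0$. The quadratic terms then give
\[
c_2+c_1a_i=a_i^2-(a_1+a_2+a_3)a_i,\qquad i=1,2,3 .
\]
This is impossible, since a monic quadratic cannot have three distinct roots.
\end{proof}

Here Theorem \ref{tF} is not enough, because $|f|$ has local maxima away from the origin. We first locate them.

\begin{lemma}\label{lcrit}
Let $\eta\in\R^3\setminus\{0\}$ be such that $\nabla f(\eta)=0$ and $f(\eta)\nabla^2f(\eta)$ is negative definite. Then
\[
\eta_1=\eta_3=0,\qquad \eta_2^2=\frac{a_1+a_3}2,\qquad f(\eta)<0 .
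\]
\end{lemma}
\begin{proof}
Suppose that $\eta_i\eta_j\ne0$. Then $f_i(\eta)=f_j(\eta)=0$, and (\ref{f3}) gives $u(\eta)=a_l$. By (\ref{f1}) with the index $l$ in place of $i$,
\[
f(\eta)=(a_l-a_i)(a_l-a_j)\eta_l^2 .
\]
Since $f(\eta)\neq0$, we get $\eta_l\ne0$. The same argument for the pair $\eta_i,\eta_l$ now gives $u(\eta)=a_j$, a contradiction.

Hence $\eta=\eta_ie_i$ for some $i$. On this axis $f=a_i(\xi_i^2-a_j)(\xi_i^2-a_l)$, so $\eta_i^2=(a_j+a_l)/2$ and $f(\eta)<0$. By (\ref{f2}),
\[
\partial_j^2f(\eta)=2f_j(\eta)=(a_j-a_i)(a_j-a_l).
\]
This number must be positive, so $j\ne2$. In the same way $l\ne2$, and therefore $i=2$.
\end{proof}

To exclude the two remaining points we construct a vector field $Y$ along which $f$ is nondecreasing on the surface $f=0$, and which has negative divergence at these points.

\begin{lemma}\label{lY}
Let $\alpha:=(a_3-a_1)/(a_3-a_2)$ and
\[
Y:=\xi_1\xi_2\,(\xi_1e_2-\xi_2e_1)+\alpha\,(u-a_2)\,\xi_1e_1 .
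\]
Then
\begin{equation}\label{Yf}
Y\cdot\nabla f=2\xi_1^2\,W+2\alpha\,\xi_1^2\,f
\end{equation}
with a polynomial $W$ that is nonnegative on $\R^3$. Moreover $\mdiv Y(\eta)<0$ at the points $\eta$ of Lemma \ref{lcrit}.
\end{lemma}
\begin{proof}
By (\ref{f2}),
\[
Y\cdot\nabla f=2\xi_1^2\big[\xi_2^2(f_2-f_1)+\alpha(u-a_2)f_1\big].
\]
We have $f_2-f_1=(a_2-a_1)(u-a_3)$ by (\ref{f3}). From (\ref{f1}) and (\ref{f2}) with $(i,j,l)=(2,1,3)$,
\[
(u-a_2)f_1=f+(a_2-a_1)(a_3-a_2)\xi_2^2+a_1(u-a_2)^2 .
\]
Since $\alpha(a_3-a_2)=a_3-a_1$, we obtain (\ref{Yf}) with
\[
W=(a_2-a_1)\,\xi_2^2\,(u-a_1)+\alpha\,a_1(u-a_2)^2 .
\]
Clearly $W\ge0$ where $u\ge a_1$. Where $u<a_1$ we have $\xi_2^2<a_1$, and both $a_2-a_1$ and $a_1-u$ lie between $0$ and $a_2-u$. Hence
\[
(a_2-a_1)\,\xi_2^2\,(a_1-u)\le a_1(a_2-u)^2,
\]
and $W\ge0$ there as well, because $\alpha>1$.

Finally, $\mdiv Y=(1+2\alpha)\xi_1^2-\xi_2^2+\alpha(u-a_2)$. At $\eta$ we have $u-a_2=\frac12(a_1+a_3)-a_2<\frac12(a_3-a_2)$. Therefore
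\[
\mdiv Y(\eta)<-\frac{a_1+a_3}2+\frac{a_3-a_1}2=-a_1<0 .\qedhere
\]
\end{proof}

We can now treat all materials at once.

\begin{theorem}\label{tFres}
Let $D\subset\R^3$ satisfy Assumption \ref{aD}, let $0<a_1\le a_2\le a_3$ and let $\eta\in\C^3\setminus\{0\}$. Then no irreducible factor of $f$ divides $\hat\chi(\cdot-\eta)$.
\end{theorem}
\begin{proof}
By Lemmas \ref{luni} and \ref{lirr} we may assume that $a_1<a_2<a_3$ and that $f$ itself divides $\phi$. By Theorem \ref{tF}, $\eta$ is one of the points of Lemma \ref{lcrit}. We use Lemma \ref{lmom} with $P=f$, $m=4$, and the cubic field $Y$ of Lemma \ref{lY}. As $\eta_1=0$, formula (\ref{m1}) gives $\langle\xi_1^2f\rangle=0$. Then (\ref{Yf}) and (\ref{m2}) yield
\[
0\le2\langle\xi_1^2W\rangle=\langle Y\cdot\nabla f\rangle=-f(\eta)\mdiv Y(\eta).
\]
The right-hand side is negative, since $f(\eta)<0$ and $\mdiv Y(\eta)<0$. This is a contradiction.
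\end{proof}

\section{The non-existence of non-scattering plane waves}\label{s4}
In this section $D$, $N$ and $M$ satisfy Assumptions \ref{aD} and \ref{aN}, and $\phi$ is defined by (\ref{phi}) with the wave vector $\eta$ of (\ref{pw}). Let $N_0:=\re N$ and $M_0:=\re M$, and introduce the $6\times6$ matrix and the vector
\[
\cP(\xi):=\left(\begin{array}{cc}kN_0&\xi\times\\-\xi\times&kM_0\end{array}\right),\qquad
b:=-k\left(\begin{array}{c}(N_0-I)p\\(M_0-I)q\end{array}\right).
\]

\begin{lemma}\label{lsys}
Suppose that the plane wave (\ref{pw}) is non-scattering. Then $(\im N)\vE=(\im M)\vH=0$ in $D$, and $\vU:=(\vE^s,\vH^s)$ satisfies
\begin{equation}\label{sys}
\cP(\xi)\,\hat\vU(\xi)=\phi(\xi)\,b,\qquad\xi\in\C^3 .
\end{equation}
\end{lemma}
\begin{proof}
From (\ref{mx}),
\[
\re\mdiv(\vE\times\overline\vH)=-k\chi\,\big((\im N)\vE\cdot\overline\vE+(\im M)\vH\cdot\overline\vH\big).
\]
We integrate over a ball containing $\overline D$. Near its boundary the total field equals the incident field, for which $\re\mdiv(\vE^i\times\overline{\vH^i})=0$ everywhere. So the integral is zero, and the first claim follows from Assumption \ref{aN}.

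We may therefore replace $N,M$ by $N_0,M_0$ in (\ref{mx}). Since $\vU=0$ almost everywhere outside $D$, we obtain in all of $\R^3$
\begin{eqnarray*}
\curl\vH^s+ikN_0\vE^s&=&-ik\,\chi\,(N_0-I)\vE^i,\\
\curl\vE^s-ikM_0\vH^s&=&ik\,\chi\,(M_0-I)\vH^i .
\end{eqnarray*}
All terms have compact support, and their Fourier transforms give (\ref{sys}).
\end{proof}

\begin{lemma}\label{ldet}
There are a real invertible matrix $L$, a constant $c\ne0$ and numbers $0<a_1\le a_2\le a_3$ such that $\det\cP(\xi)=c\,f(L\xi)$.
\end{lemma}
\begin{proof}
Let $S=M_0^{1/2}$, $N'=S^{-1}N_0S^{-1}$ and $\xi'=S\xi/\det S$. For every vector $h$ we have $\xi\times S^{-1}h=S(\xi'\times h)$. Multiplying $\cP(\xi)$ on both sides by $\mbox{diag}(S^{-1},S^{-1})$ thus gives
\[
\left(\begin{array}{cc}kN'&\xi'\times\\-\xi'\times&kI\end{array}\right).
\]
By the Schur complement formula, the determinant of this matrix is
\[
\det\big(k^2N'+\xi'\xi'^T-(\xi'\cdot\xi')I\big).
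\]
An orthogonal change of $\xi'$ that diagonalizes the positive definite matrix $k^2N'$ brings it to the form (\ref{fres}).
\end{proof}

\begin{lemma}\label{ldiv}
If (\ref{sys}) holds with an entire function $\hat\vU$ and $b\ne0$, then some irreducible factor of $\det\cP$ divides $\phi$.
\end{lemma}
\begin{proof}
We first show that the rational function $\cP^{-1}b$ is not a polynomial. Suppose that $\cP\,(e,h)=b$ for polynomial fields $e,h$, and let $(e',h')\ne0$ be the homogeneous part of $(e,h)$ of highest degree $s$. The terms of degree $s+1$ give $\xi\times e'=\xi\times h'=0$. This is impossible if $s=0$.

If $s\ge1$, take the dot product of each block row with $\xi$. This shows that $\xi\cdot N_0e$ and $\xi\cdot M_0h$ are linear in $\xi$, so $\xi\cdot N_0e'=\xi\cdot M_0h'=0$. For real $\xi\neq0$ the vectors $e'(\xi)$ and $h'(\xi)$ are multiples of $\xi$, and $N_0,M_0$ are positive definite. Hence $e'=h'=0$, again a contradiction.

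So some component of $\cP^{-1}b$ equals $R/Q$ with coprime polynomials $R$ and $Q$, where $Q$ is nonconstant and divides $\det\cP$. Let $P$ be an irreducible factor of $Q$, and let $\hat U$ be the corresponding component of $\hat\vU$. By (\ref{sys}),
\[
\frac\phi P=\frac{(Q/P)\,\hat U}{R}.
\]
Thus $\phi/P$ is holomorphic outside the set $\{P=R=0\}$. This set has complex codimension at least two, so it is removable and $\phi/P$ is entire.
\end{proof}

Combining these lemmas with Theorem \ref{tFres} gives our main result.

\begin{theorem}\label{main}
Let $D\subset\R^3$ satisfy Assumption \ref{aD}, let $N$ and $M$ satisfy Assumption \ref{aN}, and let $k>0$. Then the plane wave (\ref{pw}) is non-scattering if and only if $Np=p$ and $Mq=q$.
\end{theorem}
\begin{proof}
If $Np=p$ and $Mq=q$, the incident field itself solves (\ref{mx}).

Conversely, let the wave be non-scattering, and suppose that $b\ne0$. By Lemmas \ref{lsys}--\ref{ldiv} there is an irreducible factor $P$ of $f$ such that $P(L\xi)$ divides $\hat\chi(\xi-\eta)$. The set $D'=L^{-T}D$ satisfies Assumption \ref{aD}, and its characteristic function $\chi'$ has the transform
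\[
\widehat{\chi'}(\zeta)=|\det L|^{-1}\hat\chi(L^{-1}\zeta).
\]
Hence $P(\zeta)$ divides $\widehat{\chi'}(\zeta-L\eta)$. Since $\eta\cdot\eta=k^2$, we have $L\eta\ne0$, which contradicts Theorem \ref{tFres}.

So $b=0$, that is, $N_0p=p$ and $M_0q=q$. Now (\ref{sys}) and $\det\cP\not\equiv0$ give $\vU=0$. Therefore $(\vE,\vH)=(\vE^i,\vH^i)$ in $D$, and Lemma \ref{lsys} gives $(\im N)p=(\im M)q=0$.
\end{proof}

In terms of (\ref{te1})--(\ref{te2}), the field $\vE_0$ of an eigenpair with $k>0$ and $\vE\ne\vE_0$ is never a plane wave. The theorem also extends to finitely many bodies of different materials, each satisfying our assumptions, if their closures are disjoint and their common exterior is connected. Indeed, if the scattered field vanishes in the exterior, its restriction to one body solves the problem for that body alone.

\subsection{The role of the assumptions}
The theorem is specific to a single plane wave. Let $D=(0,\pi)^3$, $N=tI$ and $M=t^{-1}I$ with $0<t\neq1$, and let $k=\sqrt2$. The field $\vE^i=\sin x_1\sin x_2\,e_3$ is a sum of four plane waves, and $\nu\times\vE^i=0$ on $\partial D$. Put $\vH=\vH^i$ everywhere, $\vE=\vE^i/t$ in $D$ and $\vE=\vE^i$ outside. These fields solve (\ref{mx}), so $\vE^i$ is non-scattering. A similar scalar example is in \cite{CVX}.

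The theorem also fails for non-reciprocal materials, whose dispersion surfaces need not be centered at the origin. Fix a real $\eta$ with $|\eta|=k$ and a number $\kappa>k$. Replace (\ref{mx}) inside $D$ by
\[
\curl\vE-i(\kappa\vH+\eta\times\vE)=0,\qquad\curl\vH+i(\kappa\vE-\eta\times\vH)=0 .
\]
This is a homogeneous lossless material with a positive definite constitutive matrix. With $\zeta=\xi-\eta$, the system (\ref{sys}) becomes
\[
\left(\begin{array}{cc}\kappa I&\zeta\times\\-\zeta\times&\kappa I\end{array}\right)\hat\vU=-\kappa\,\hat\chi(\zeta)\left(\begin{array}{c}p\\q\end{array}\right),
\]
and its solution is
\[
\hat\vU=\frac{\hat\chi(\zeta)}{\zeta\cdot\zeta-\kappa^2}\left(\begin{array}{c}\kappa^2p-(\zeta\cdot p)\zeta-\kappa\,\zeta\times q\\ \kappa^2q-(\zeta\cdot q)\zeta+\kappa\,\zeta\times p\end{array}\right).
\]
Let $D$ be the ball of radius $\rho$ about the origin, where $\tan\kappa\rho=\kappa\rho$. Then
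\[
\hat\chi(\zeta)=4\pi s^{-3}(\sin\rho s-\rho s\cos\rho s),\qquad s^2=\zeta\cdot\zeta,
\]
is divisible by $\zeta\cdot\zeta-\kappa^2$. By Lemma \ref{lV}, $\vU$ is square integrable and vanishes outside $\overline D$. By the equations, $\curl\vE^s$ and $\curl\vH^s$ are square integrable too. So this ball is invisible to the plane waves with wave vector $\eta$, for every polarization, although they do not solve the equations of the material. Here $\eta$ is exactly the local maximum allowed by Theorem \ref{tF}.

Our proof uses the connectedness of $\R^3\setminus\overline D$ in an essential way. We do not know whether a hollow or coated body can be invisible to a plane wave.

\section{The scalar problem and the determination of the refractive index}\label{s5}
Let $D\subset\R^d$ satisfy Assumption \ref{aD}. Let $A$ be a constant real symmetric positive definite matrix and $n>0$ a constant, and put $A_D=I+\chi(A-I)$ and $n_D=1+\chi(n-1)$. In this section $u\in H^1_{loc}(\R^d)$ denotes the solution of
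\[
\nabla\cdot A_D\nabla u+k^2n_Du=0\quad\mbox{in }\R^d,\qquad u=e^{ik\theta\cdot x}+u^s,
\]
where $\theta$ is a real unit vector and $u^s$ is radiating:
\[
u^s(x)=r^{(1-d)/2}e^{ikr}\big(u^\infty(\hat x)+O(1/r)\big).
\]

\begin{theorem}\label{tsc}
For every $k>0$, we have $u^\infty\equiv0$ if and only if $n=1$ and $A\theta=\theta$.
\end{theorem}
\begin{proof}
The condition is clearly sufficient. If $u^\infty\equiv0$, then $u^s=0$ outside $\overline D$. With $\eta=k\theta$ the Fourier transform gives
\[
\big(\xi\cdot A\xi-k^2n\big)\,\widehat{u^s}(\xi)=\big(k^2(n-1)-\xi\cdot(A-I)\eta\big)\,\phi(\xi).
\]
The quadric on the left is irreducible, since $d\geq2$ and $k^2n\neq0$. If the affine factor on the right is not identically zero, the two are coprime. As in Lemma \ref{ldiv}, the quadric then divides $\phi$, and Theorem \ref{tF} gives $A\eta=0$. This is impossible, so the affine factor vanishes identically.
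\end{proof}

Suppose that two constant indices on the same $D$ produce the same far field pattern. Then $k$ is a transmission eigenvalue for this pair of media, so uniqueness of the index holds for sufficiently small $k$; compare \cite{HLL}. Theorem \ref{tsc} lets us remove all restrictions on $k$. We combine it with the classical formula for the radiation pressure on a scatterer (see e.g.\ \cite{vdH}), which we derive in the form that we need.

\begin{theorem}
Let $D$ satisfy Assumption \ref{aD}, let $A=I$, and fix $k>0$ and $\theta$. Then the far field pattern $u^\infty$ uniquely determines the constant $n>0$.
\end{theorem}
\begin{proof}
Here $u\in H^2_{loc}(\R^d)$. Let $u^i=e^{ik\theta\cdot x}$, $\partial_\theta=\theta\cdot\nabla$ and
\[
J:=(\Delta+k^2)u^s=-k^2(n-1)\chi u .
\]
Since $J\overline u$ is real, Green's formula on large balls gives
\[
2\re\int J\,\partial_\theta\overline{u^i}\,dx=2k\im\int J\,\overline{u^i}\,dx=-2k\im\int J\,\overline{u^s}\,dx=-2k^2\int_{S^{d-1}}|u^\infty|^2ds .
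\]
Rellich's identity gives
\begin{eqnarray*}
2\re\int J\,\partial_\theta\overline{u^s}\,dx&=&\lim_{r\to\infty}\int_{|x|=r}\Big(2\re\big(\partial_ru^s\,\partial_\theta\overline{u^s}\big)+\big(k^2|u^s|^2-|\nabla u^s|^2\big)\,\theta\cdot\hat x\Big)ds\\
&=&2k^2\int_{S^{d-1}}\theta\cdot\hat x\,|u^\infty|^2ds .
\end{eqnarray*}
Adding the two identities we obtain
\begin{equation}\label{force}
(n-1)\int_D\partial_\theta|u|^2dx=2\int_{S^{d-1}}(1-\theta\cdot\hat x)\,|u^\infty|^2ds .
\end{equation}

Let $n_1$ and $n_2$ give the same far field pattern, with total fields $u_1$ and $u_2$. If this pattern is zero, then $n_1=n_2=1$ by Theorem \ref{tsc}. Otherwise the right-hand side of (\ref{force}) is positive. The function $|u_1|^2-|u_2|^2$ belongs to $W^{1,1}(\R^d)$ and vanishes outside $\overline D$. Hence $\int_D\partial_\theta|u_j|^2dx$ has the same value for $j=1,2$. By (\ref{force}) this value is nonzero and $n_1=n_2$.
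\end{proof}

\end{document}
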